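# Connectivity of graph coloring complexes beyond the Grundy number and degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engström and Malen bounded the connectivity of Hom(G,Kₙ) from below in terms of the Grundy number and the degeneracy of G, respectively. We prove a common strengthening of their theorems. We then show that, once n slightly exceeds the maximum degree or the degeneracy, there is a bound depending only on n and the codegrees of G. In particular, if G has maximum degree Δ and girth at least 9, then Hom(G,Kₙ) is (n−4)-connected for all n ≥ Δ+2. Both n−4 and Δ+2 are best possible.

## 1. Introduction

Graphs are finite and simple. A cell of Hom(G,Kₙ) assigns a nonempty set η(u) ⊆ [n] to each vertex u, with disjoint sets on adjacent vertices. Its dimension is Σᵤ(|η(u)|−1). Write conn X for the largest j such that X is j-connected, with conn ∅ = −2.

Let Δ be the maximum degree of G and D its degeneracy. Let Γ(G) be its Grundy number, the largest number of colors that first-fit coloring can use. This is the parameter $\dot\chi(G)$ of [E].

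### Previous results

Čukić and Kozlov [CK] proved the conjecture of Babson and Kozlov [BK1] that conn Hom(G,Kₙ) ≥ n−Δ−2. The best general bounds I know of are two incomparable improvements:

- Engström [E]: conn Hom(G,Kₙ) ≥ n−Γ(G)−1.
- Malen [Ma]: conn Hom(G,Kₙ) ≥ n−D−2.

Exact values are known for special families, including complete graphs and forests [BK1] and cycles [K2]. Nilakantan and Shukla [NS] showed that

$$\operatorname{conn}\operatorname{Hom}(K_2\times K_m,K_n)=n-m-1\qquad(n\ge m\ge2).\tag{1}$$

### New results

Let Γ(G,v) be the largest color that first-fit can give to the vertex v, over all vertex orders. Define

$$\kappa(G)=\max_H\ \min_{v\in V(H)}\Gamma(H,v),$$

where H runs over the nonempty induced subgraphs of G. Since Γ(H,v) ≤ min{Γ(G), deg_H(v)+1}, we have κ(G) ≤ min{Γ(G), D+1}.

**Theorem 1.** *For every graph G, conn Hom(G,Kₙ) ≥ n−κ(G)−1.*

This contains both earlier bounds and can exceed both by an arbitrary amount (Section 7). All three bounds, however, give only n−Δ−2 for covering graphs of K_{Δ+1}, and such graphs can have arbitrarily large girth. The main results overcome this limitation.

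Throughout, λ ≥ 0 and μ ≥ 1 are integers such that **adjacent vertices have at most λ common neighbors, and distinct nonadjacent vertices have at most μ**.

**Theorem 2.**

(a) *If n ≥ Δ+8μ+2, or if n ≥ D+λ+7√(μn), then*

$$\operatorname{conn}\operatorname{Hom}(G,K_n)\ge n-\lambda-\mu-3 .$$

(b) *If n ≥ Δ+2 and k = min{n−Δ−1, 3μ}, then*

$$\operatorname{conn}\operatorname{Hom}(G,K_n)\ge \frac{k(n-\lambda-1)}{6\mu}-2 .$$

Thus, for bounded λ and μ, the connectivity is already linear in Δ at n = Δ+2. For covers of K_{Δ+1}, the earlier bounds give only connectedness there.

**Theorem 3.** *Suppose G is not a forest and one of the following holds:*

(a) *G has girth at least 5, and n ≥ Δ+10 or n ≥ D+7√n;*

(b) *G has girth at least 9, and n ≥ Δ+2.*

*Then conn Hom(G,Kₙ) = n−4.*

Section 7 shows that the bound in Theorem 2(a) is attained for λ = 0 and every μ. It also shows that both the surplus 8μ+2 in (a) and the bound in (b) are optimal up to constant factors.

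The proofs build on three existing ideas. The subcomplex X_v below is due to Csorba and was used by Malen [Ma]. Empty color sets come from the Hom₊ construction of Babson and Kozlov [BK2]. The adaptive use of exact sequences is in the spirit of Meshulam [Me].

## 2. Proof of Theorem 1

Fix a vertex v and put X = Hom(G−v,Kₙ). For the graph with no vertices, this complex is a point. Let X_v ⊆ X be the subcomplex of cells in which some color is missing from N(v).

Restriction Hom(G,Kₙ) → X_v is a homotopy equivalence, by Quillen's fiber lemma. Indeed, the poset of cells ξ whose restriction contains a given η ∈ X_v deformation retracts, by ξ ↦ (η,ξ(v)), onto the face poset of a nonempty simplex.

**Lemma 4.** *The pair (X,X_v) is (n−Γ(G,v))-connected.*

*Proof.* Group the cells η of X∖X_v by the proper coloring f(u) = min η(u). Fix f and put

$$W_c=\{u\in V(G-v): f(u)<c \text{ and no neighbor of } u \text{ has } f\text{-color } c\}.$$

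The cells in this group correspond to families of independent sets J_c ⊆ W_c such that J_c meets N(v) whenever c ∉ f(N(v)). Here J_c is the set of vertices having c as a nonminimal color. The dimension of the cell is Σ|J_c|.

Let B = {c ∈ f(N(v)) : W_c ≠ ∅}, and choose w_c ∈ W_c for each c ∈ B. Given a cell, take the least c ∈ B with J_c ⊆ {w_c}, if there is one, and add w_c to J_c or remove it. This defines a matching on X∖X_v.

The matching is acyclic. Matched cells have the same f, and passing to a face can only increase f. So f is constant on an alternating cycle. Along such a cycle only pairs (w_c,c) are added, so only such pairs are removed. Hence all sets J_c∖{w_c} are constant, and every upward step adds the same pair. Each downward step must then undo the preceding upward step, which is impossible.

An unmatched cell has J_c ≠ ∅, except possibly for colors c ∈ f(N(v)) with W_c = ∅. List these colors as c₁ > … > c_j. Run first-fit on f⁻¹(c₁), …, f⁻¹(c_j), in this order, and then on v. The i-th class receives color i, and v receives color j+1. Thus j ≤ Γ(G,v)−1.

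All unmatched cells therefore have dimension at least n−Γ(G,v)+1. Discrete Morse theory [F], applied relative to X_v, finishes the proof. ∎

To prove Theorem 1, choose v with Γ(G,v) ≤ κ(G). By induction on the number of vertices, X is (n−κ(G)−1)-connected. By Lemma 4, so is X_v. ∎

In particular, Hom(G,Kₙ) is connected for n ≥ D+2 and simply connected for n ≥ D+3.

## 3. Optional vertices

Let T ⊆ U ⊆ V = V(G), and give each u ∈ U a list L(u) ⊆ [n]. Consider assignments η(u) ⊆ L(u), for u ∈ U, that are disjoint on adjacent vertices and nonempty outside T. We call the vertices of T *optional*.

Let C(U,L;T) be the free chain complex on these assignments, graded by

$$\deg\eta=\sum_{u\in U}(|\eta(u)|-1).$$

To define the differential, regard η as an oriented simplex on the pairs (u,c) with c ∈ η(u). Take its simplicial boundary and discard the terms that are empty at a vertex outside T. We omit L when all lists are [n]. Up to orientations, C(U;∅) is the cellular chain complex of Hom(G[U],Kₙ).

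Let h(U,L;T) be the least degree in which C(U,L;T) has nonzero homology, or ∞ if there is none. Clearly h(U,L;T) ≥ −|T|.

For y ∈ U∖T, the assignments with η(y) = ∅ form a subcomplex of C(U,L;T∪{y}). This subcomplex is C(U−y,L;T) with degrees lowered by one, and the quotient is C(U,L;T). We obtain an exact sequence

$$H_i(U,L;T\cup\{y\})\to H_i(U,L;T)\to H_i(U-y,L;T)\to H_{i-1}(U,L;T\cup\{y\}).\tag{2}$$

Consequently,

$$h(U,L;T)\ge\min\{h(U-y,L;T),\ h(U,L;T\cup\{y\})\}.\tag{3}$$

We call an application of (3) *testing y*. Its two outcomes are that y is deleted or that y becomes optional.

For an independent set A ⊆ T, call η *A-saturated* if, for each a ∈ A, every color of L(a) occurs on a neighbor of a in U. This forces η(a) = ∅.

**Lemma 5.** *The assignments that are not A-saturated span an acyclic subcomplex. Thus the quotient spanned by the A-saturated assignments has the same homology as C(U,L;T).*

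*Proof.* Removing colors preserves nonsaturation, so we have a subcomplex. Filter it by Σ_{u∉A}|η(u)|. The graded complex splits according to the restriction of η to U∖A. Up to a shift, each summand is the augmented chain complex of a full simplex. The vertices of this simplex are the pairs (a,c) with a ∈ A and c ∈ L(a) unused on the neighbors of a. There is at least one such pair, so the summand is acyclic. ∎

Taking A = {y}, for any y ∈ T, and counting colors on the neighbors of y gives

$$h(U,L;T)\ge |L(y)|-|N(y)\cap(U\setminus T)|-|T|.\tag{4}$$

Theorems 2 and 3 rest on the following estimates.

**Proposition 6.** *Let v ∈ V.*

(a) *If n ≥ Δ+8μ+2, then h(V;{v}) ≥ n−λ−μ−2. The same holds if n ≥ D+λ+7√(μn) and deg v ≤ D+1.*

(b) *If k is an integer with 1 ≤ k ≤ 3μ and n ≥ Δ+1+k, then h(V;{v}) ≥ k(n−λ−1)/(6μ) − 1.*

(c) *If G has girth at least 9 and n ≥ Δ+2, then h(V;{v}) ≥ n−3.*

## 4. Proof of Proposition 6

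For (a) and (b), we repeatedly make a vertex optional and fix the colors on its neighborhood. Saturation forces extra colors there, which raises the homological degree. The codegree conditions limit the effect of these colors on the remaining graph.

### 4.1. States and moves

Fix a positive integer τ and put θ = 2τ−2. A *state* consists of disjoint sets U,R,Q ⊆ V, a *root* x ∈ U, and nonempty color sets ρ(r) for r ∈ R. We require that every vertex of R has a neighbor in Q, and that no vertex of U does. Define

$$t=|Q|,\qquad P=\sum_{r\in R}(|\rho(r)|-1).$$

For y ∈ U define

$$e(y)=\sum_{r\in N(y)\cap R}(|\rho(r)|-1),\qquad \bar e(y)=P-e(y),\qquad L(y)=[n]\setminus\bigcup_{r\in N(y)\cap R}\rho(r).$$

Each y ∈ U has at most μ common neighbors with each vertex of Q. Hence

$$|N(y)\cap R|\le\mu t,\qquad |L(y)|\ge n-\mu t-e(y).\tag{5}$$

The *value* of the state is

$$\mathrm{val}=P-t+h(U,L;\{x\})\ \ge\ P-t-1.\tag{6}$$

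The initial state has U = V, R = Q = ∅ and x = v. Its value is h(V;{v}), which we may assume is finite.

A *candidate* is a vertex y ∈ U∖N[x] with e(y) ≤ θ. A state with no candidate is *terminal*. In a nonterminal state we choose a candidate y and a vertex z ∈ {x,y}. The resulting move has the following possible outcomes.

- **Delete y.** Remove y from U.
- **Retire z.** Move z to Q and move N(z)∩U to R. Give these neighbors nonempty subsets of their lists, disjoint on adjacent vertices, whose union contains L(z). The other vertex of {x,y} is the root of the new state.

If retiring z increases P by p, then counting the colors on its neighbors gives

$$p\ge n-|N(z)\cap(U\cup R)|-e(z),\tag{7}$$

where the right side is evaluated before the move.

*Some outcome has value at most that of the current state.* To see this, test y. If y becomes optional, apply Lemma 5 to C(U,L;{x,y}) with A = {z}. Filter the saturated quotient by the total size of the color sets on N(z)∩U. The graded complex is the direct sum of the complexes of the retirement outcomes, each shifted up by its own p−1. This shift is exactly the change in P−t, which proves the claim.

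Every move shrinks U. Therefore any rule for choosing y and z leads to a terminal state through a sequence of states with nonincreasing values.

### 4.2. Terminal states

**Lemma 7.** *In any state, let y ∈ U and W ⊆ N(y)∩U.*

(i) *If e(w) ≥ e(y)+τ for all w ∈ W, then |W| ≤ μē(y)/τ.*

(ii) *If e(w) ≥ max{e(y),τ} for all w ∈ W, then |W| ≤ λ+μē(y)/τ.*

*Proof.* A vertex of R adjacent to y has at most min{λ,|W|} neighbors in W. Any other vertex of R has at most μ. Thus

$$\sum_{w\in W}e(w)\le \min\{\lambda,|W|\}\,e(y)+\mu\bar e(y).$$

This gives (i). In (ii) we may assume |W| > λ, and then the left side is at least λe(y)+(|W|−λ)τ. ∎

**Lemma 8.** *In a terminal state, put Y = {y ∈ U−x : e(y) < max{τ,e(x)}} and*

$$\varphi(y)=n-\lambda-2-(\mu+1)t+(1-\mu/\tau)\,\bar e(y).$$

*Then val is at least the minimum of φ(x)+1 and the numbers φ(y), y ∈ Y.*

*Proof.* Test the vertices of Y in nondecreasing order of e, stopping if one becomes optional. By (3), it suffices to bound P−t+h in each outcome.

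Suppose y becomes optional. Let W be the set of its remaining neighbors in U−x. We claim that |W| ≤ λ+μē(y)/τ.

If e(y) ≥ τ, the claim follows from the testing order and Lemma 7(ii). If e(y) < τ, then e(y) ≤ θ, so y is adjacent to x because the state is terminal. Hence at most λ vertices of W lie in N(x). The other vertices of W are not candidates, so they satisfy e(w) ≥ 2τ−1 ≥ e(y)+τ. Lemma 7(i) proves the claim.

By (4) and (5), in this outcome P−t+h is at least

$$P-t+(n-\mu t-e(y))-(\lambda+\mu\bar e(y)/\tau)-2=\varphi(y).$$

If all of Y is deleted, Lemma 7(ii) applies to the remaining neighbors of x. The same calculation, now with only one optional vertex, gives φ(x)+1. ∎

### 4.3. Proof of (a)

Put M = n−λ−μ−2, and suppose the initial value is less than M. Always choose z to be the current root, so that each retirement changes the root. Use the following parameters.

- *Case I: n ≥ Δ+8μ+2.* Take τ = 2μ and g = 4μ+4. Choose candidates arbitrarily.
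- *Case II: n ≥ D+λ+7√(μn).* Take s = ⌊√(μn)⌋, τ = s+1 and g = 2τ. Always choose a candidate with at most D neighbors among the candidates.

In Case II we have n ≥ 49μ, so s ≥ 7μ. Thus in both cases τ ≥ 2μ and g ≥ 4(μ+1). Put d = n−θ−g.

Follow a sequence of nonincreasing values to a terminal state. Let x₁ = v, x₂, … be the successive roots. Let p_i be the increase in P when x_i is retired, and put P_j = p₁+…+p_j.

Call a vertex *good* if, when it is chosen as the initial root or as a candidate, it has at most d neighbors in U∪R. This bound persists because U∪R only shrinks.

Suppose x₁,…,x_j are good and have been retired. By (7), p₁ ≥ θ+g. For i ≥ 2, the vertex x_i was a candidate just before x_{i−1} was retired. So e(x_i) ≤ θ+p_{i−1} while x_i is the root, and (7) gives p_{i−1}+p_i ≥ g. Grouping the sum as p₁+(p₂+p₃)+⋯, we get

$$P_j\ge\theta+\lceil j/2\rceil g\ge\theta+jg/2\qquad(j\ge1).\tag{8}$$

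*All roots are good.* In Case I this holds because d = n−8μ−2 ≥ Δ.

In Case II, the inequalities s ≥ (6/7)√(μn) and μ+2 ≤ (3/7)√(μn) give

$$\mu+2+4s+2\mu n/s\le\left(\tfrac37+4+\tfrac73\right)\sqrt{\mu n}<7\sqrt{\mu n}.$$

Since d = n−4s−2, it follows that

$$D+\lambda+\mu+2\mu n/s\le d.\tag{9}$$

In particular, x₁ is good. Consider a state in which all roots so far are good. By (8), P ≥ τt. The value is less than M, so (6) gives P−t ≤ n. Hence t ≤ P/τ ≤ n/s.

The chosen candidate y has at most D neighbors among the candidates, at most μ in N(x), and at most μt in R. Its other neighbors w ∈ U satisfy e(w) ≥ 2τ−1 ≥ max{e(y),τ}. By Lemma 7(ii), there are at most λ+μP/τ of them. By (9), y is good. This completes the induction.

Now apply Lemma 8 to the terminal state. If t = 0, then P = 0 and val ≥ n−λ−2 ≥ M, a contradiction. So let t ≥ 1. The root x = x_{t+1} satisfies

$$\bar e(x)\ge 2(\mu+1)(t-1).$$

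This is trivial for t = 1. For t ≥ 2 it follows from ē(x) ≥ P_{t−1}−θ and (8).

Every y ∈ Y satisfies the strict inequality ē(y) > 2(μ+1)(t−1). Indeed, either e(y) < e(x), or e(y) < τ ≤ θ and hence ē(y) > P_t−θ ≥ tg/2.

Since 1−μ/τ ≥ 1/2, we obtain φ(x)+1 ≥ M and φ(y) > M−1 for all y ∈ Y. Values are integers, so val ≥ M, again a contradiction. ∎

### 4.4. Proof of (b)

Take τ = ⌈k/3⌉ ≤ μ and g = k+2−2τ ≥ τ. Then

$$\frac1g+\frac1\tau+\frac1{\tau g}\le\frac6k.\tag{10}$$

Indeed, if g ≥ τ+1, the left side is at most 2/τ. If g = τ, then k = 3τ−2, and (10) reads (2τ+1)(3τ−2) ≤ 6τ².

This time always choose z = y, so that the root stays fixed. By (7), each retirement has p ≥ k+1−θ = g+1. In the terminal state, the number E = P−t therefore satisfies t ≤ E/g and P ≤ (1+1/g)E.

Put β = 6μ/k ≥ 2. Using Lemma 8 with ē ≤ P and τ ≤ μ, then (10), and finally (6), we get

$$\begin{aligned}\mathrm{val}&\ge n-\lambda-2+E-\mu t-\mu P/\tau\\&\ge n-\lambda-2-(\beta-1)E\\&\ge n-\lambda-2-(\beta-1)(\mathrm{val}+1).\end{aligned}$$

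Thus val+1 ≥ (n−λ−1)/β. The initial value is at least val. ∎

### 4.5. Proof of (c)

All lists are [n] in this proof. The ball of radius 3 about v induces a tree, which we root at v. Start with T = {v}, and treat each child u of v as follows.

Test the children of u until one, w, becomes optional or all are deleted. If w becomes optional, test u. If u also becomes optional, test the children of w until one, x, becomes optional or all are deleted.

The branch at u ends in one of four forms:

- *pendant:* u is not optional and has no remaining child;
- *loose:* u is deleted and w is optional;
- *short:* u and w are optional, and w has no remaining child;
- *long:* u, w and x are optional.

If there are two pendant branches u and u′, test u. If u becomes optional, saturation at u would force η(v) = [n], contradicting η(u′) ≠ ∅. That outcome is acyclic by Lemma 5. So we may assume there is at most one pendant branch.

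Let (U,T) be a resulting outcome, with ℓ long branches. Let A consist of the vertices x of the long branches and the vertices w of the loose and short branches. If there is no short branch, add v to A.

The closed neighborhoods in G[U] of the vertices of A are pairwise disjoint. To check this, note that their tree distances are at most 6. Since the girth is at least 9, any path of length at most 2 between two of them must be the tree path. The only such tree paths join v to a loose w, and their middle vertices have been deleted.

An A-saturated assignment therefore has degree at least

$$\sum_{a\in A}\bigl(n-1-\deg_{G[U]}(a)\bigr)-|T\setminus N[A]|.$$

Every summand is at least 1, because n ≥ Δ+2.

If there is no short branch, then T ⊆ N[A] and v has degree at most ℓ+1 in G[U]. The bound is then at least (n−2−ℓ)+ℓ = n−2.

If there is a short branch, its vertex w contributes n−2. The set T∖N[A] consists of v and the vertices u of the long branches. The bound is then at least (n−2)+ℓ−(ℓ+1) = n−3.

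Lemma 5 and (3) complete the proof. ∎

## 5. Simple connectivity with Δ+2 colors

**Lemma 9.** *Let G have maximum degree at most Δ. If Δ > λ+3μ, or if (Δ,λ,μ) = (3,0,1), then Hom(G,K_{Δ+2}) is simply connected.*

*Proof.* Put n = Δ+2, fix v, and use X and X_v from Section 2. By induction on the number of vertices, X is simply connected. The subcomplex X_v contains its 1-skeleton.

Call a 2-cell of X *null* if its boundary is null-homotopic in X_v. It suffices to show that every 2-cell is null. Note that if all but one of the 2-faces of a 3-cell are null, then so is the last.

Let η be a 2-cell outside X_v. Then deg v = Δ, the sets η(u) for u ∈ N(v) partition [n], and all other vertices have one color. The set Z ⊆ N(v) of vertices with more than one color has size 1 or 2. We use two operations.

1. Suppose w ∉ N[v] can receive an additional color. The resulting 3-cell has exactly two 2-faces outside X_v, namely η and the cell obtained by recoloring w. So recoloring w does not change whether η is null.

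2. Suppose u ∈ N(v) can receive an additional color c, and let u′ ∈ N(v) be the vertex with c ∈ η(u′). If u′ ∉ Z, then η is the only 2-face of the resulting 3-cell outside X_v, so η is null. If u′ ∈ Z, there is exactly one other such face, obtained by moving c from u′ to u.

Put B = (N(v)∪N(Z))∖{v}. Suppose there are distinct u,u′ ∈ N(v)∖Z such that the color c of u′ occurs on no neighbor of u in B. Every neighbor w of u colored c then lies outside N[v] and has no neighbor in Z. At most Δ+1 colors occur on w and its neighbors, so operation 1 recolors w. After recoloring all such w in turn, operation 2 shows that η is null. It remains to find u and u′.

Assume Δ > λ+3μ, so that Δ ≥ 4. The set N(Z)∖N[v] has at most 2(Δ−1) vertices. Each has at most μ neighbors in N(v), hence at most μ−1 in N(v)∖Z. By averaging, some u ∈ N(v)∖Z has at most

$$\lambda+\frac{2(\Delta-1)(\mu-1)}{\Delta-2}\le\lambda+3(\mu-1)<\Delta-3$$

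neighbors in B. Each of these neighbors excludes at most one of the at least Δ−3 choices of u′. So a suitable u′ exists.

Finally, let (Δ,λ,μ) = (3,0,1). If |Z| = 2, a vertex of Z has two colors and sees at most two on its neighbors, so it can receive a third. Operation 2 either shows that η is null or reduces us to |Z| = 1. In that case take u and u′ to be the other two neighbors of v. Since λ = 0 and μ = 1, the vertex u has no neighbor in B. ∎

## 6. Proofs of Theorems 2 and 3

By (2), if h(V;{v}) ≥ M for an integer M, then restriction

$$H_i(\operatorname{Hom}(G,K_n))\longrightarrow H_i(\operatorname{Hom}(G-v,K_n))\tag{11}$$

is bijective for i < M and surjective for i = M.

**Lower bounds.** The bounds on degree, degeneracy, codegrees and girth pass to induced subgraphs. Delete all vertices one at a time, always choosing one of degree at most D. Proposition 6 and (11) give the vanishing of reduced integral homology required for Theorem 2 and for the lower bound in Theorem 3(b). The lower bound in Theorem 3(a) is Theorem 2(a) with λ = 0 and μ = 1.

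All these complexes are connected, by Theorem 1. By the Hurewicz theorem, it remains to prove simple connectivity whenever the claimed bound is positive. Theorem 1 does this unless n = Δ+2. In that case, a positive bound in Theorem 2(b) forces Δ+1−λ > 12μ, and a positive bound in Theorem 3(b) forces Δ ≥ 3. Lemma 9 applies in both cases.

**The upper bound in Theorem 3.** Let C_m be a shortest cycle of G. It is induced, and since m ≥ 5, every other vertex has at most one neighbor on it. So we can delete the vertices outside C_m in an order in which each has degree at most D+1 when deleted. By (11), H_{n−3}(Hom(G,Kₙ)) surjects onto H_{n−3}(Hom(C_m,Kₙ)).

The latter group is nonzero for m ≥ 5 and n ≥ 4. This is part of Kozlov's computation [K2]; we include a short verification. Since Hom(C_m,Kₙ) is (n−4)-connected, it suffices to work over 𝔽₂.

Consider the cube of complexes C(S;S), for S ⊆ V(C_m), with the inclusion maps. Its total complex computes the homology of Hom(C_m,Kₙ), because each assignment with incomplete support contributes an acyclic cube. Moreover,

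$$H_i(C(S;S))=\widetilde H_{i+|S|-1}\bigl(\operatorname{Ind}(C_m[S])^{*n}\bigr),$$

where Ind is the independence complex and ∗n denotes the n-fold join.

By [K1], Ind of a path with p vertices is contractible or homotopy equivalent to a sphere of dimension ⌈p/3⌉−1. Also, Ind(C_m) is homotopy equivalent to a wedge of spheres of dimension ⌊(m+1)/3⌋−1. Hence nonempty sets S contribute only in degrees at least n−3.

Among sets with 1 ≤ |S| ≤ 3, only the m edges and the m three-vertex paths contribute. Each gives one class, in degree n−2 and n−3 respectively. The differential between these classes is the incidence matrix of an m-cycle, whose cokernel is 𝔽₂. In the spectral sequence of the filtration by |S|, differentials increase |S| and lower the degree. So this cokernel survives. ∎

## 7. Examples and sharpness

**Theorem 1 can beat both earlier bounds by any amount.** Let m ≥ 2, and let F be a tree with Γ(F) ≥ m. Form G by replacing each node of F with a matching of m edges, and joining the copies at adjacent nodes completely. Then Γ(G) ≥ m, and G has minimum degree at least 2m+1.

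In a first-fit coloring of any induced subgraph H, each copy receives at most two colors. Indeed, a vertex can see a color used in its own copy only on its matching partner. Now choose y ∈ V(H) in a copy corresponding to a leaf or isolated node of the subforest met by H. The neighbors of y use at most three colors, so κ(G) ≤ 4.

Theorem 1 gives conn Hom(G,Kₙ) ≥ n−5, whereas the earlier bounds give at most n−m−1. The value n−5 is exact for n ≥ 4: the graph K₄ is a retract of G, and Hom(K₄,Kₙ) is homotopy equivalent to a nontrivial wedge of (n−4)-spheres [BK1].

**The bound in Theorem 2(a) is attained.** The graph K₂×K_{μ+2} has codegree parameters λ = 0 and μ. By (1), its coloring complex has connectivity exactly n−μ−3.

As another example, the hypercube Q_d with d ≥ 3 has λ = 0 and μ = 2, and it contains Q₃ = K₂×K₄ as an induced subgraph. Theorem 2(a), (1) and the surjectivity in (11) give

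$$\operatorname{conn}\operatorname{Hom}(Q_d,K_n)=n-5\qquad(n\ge d+18).$$

**The threshold in Theorem 3(b) is exact.** For Δ ≥ 3, the graph K_{Δ+1} has finite covers G of arbitrarily large girth. Coloring such a cover by its fibers gives an isolated vertex of Hom(G,K_{Δ+1}). Permuting the colors gives others, so this complex is disconnected.

**Theorem 2 has the right order of magnitude.** Let G be an r-fold cover of K_q, with q ≥ 2, and let n = q+k = Δ+1+k, with k ≥ 1. Give q−2 of the fibers distinct single colors. The other two fibers induce a matching of r edges, which we color from the remaining k+2 colors. This produces a subcomplex

$$\operatorname{Hom}(K_2,K_{k+2})^r\cong(S^k)^r.$$

Its fundamental cycle contains a cell in which one fiber gets a common set of k+1 colors and the other gets the last color. Every closed neighborhood then carries all n colors, so this cell is maximal in Hom(G,Kₙ). The cycle is therefore not a boundary, and

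$$\operatorname{conn}\operatorname{Hom}(G,K_n)\le rk-1.\tag{12}$$

We apply this to a standard algebraic cover. Let μ < q be powers of 2 and put r = q/μ. Let π be an additive surjection from 𝔽_q onto a group A of order r. On 𝔽_q×A, join (a,b) to (a′,b′) when a ≠ a′ and b+b′ = π(aa′). This is an r-fold cover of K_q.

A common neighbor of distinct vertices (a,b) and (a′,b′) is determined by its first coordinate c, which satisfies π((a−a′)c) = b−b′. So all codegrees are at most μ. For 1 ≤ k ≤ 3μ, Theorem 2(b) with λ = μ and (12) give

$$\frac{k(r-1)}6-2\ \le\ \operatorname{conn}\operatorname{Hom}(G,K_n)\ \le\ kr-1.$$

Thus Theorem 2(b) is optimal within a factor 6+o(1) as r → ∞. For μ ≥ 2, k = μ−1 and large q, (12) also shows that the conclusion of Theorem 2(a) can fail at n = Δ+μ.

I do not know whether λ+μ can be replaced by max{λ,μ} in Theorem 2(a), or whether girth 5 suffices in Theorem 3(b).
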